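# Adinkras, Higher Homotopies and Complexes on Quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eager, Noja, Senghaas and Walcher proved that the linear complex of an Adinkra is quasi-isomorphic to a complex of modules over the quadric $q=0$, the nilpotence variety of $N$-extended supersymmetric quantum mechanics. We determine all graded complexes with this property. A complex has it if and only if it admits the first $N$ higher homotopies for $q$. For linear complexes, $\lfloor N/2\rfloor$ homotopies suffice. The second bound is optimal for every nondegenerate form, and the first is the optimal bound that depends only on $N$. Over the real or complex numbers, a linear complex lives on the quadric exactly when it has a Laplacian equal to $q$. We also show that the complex is a complete invariant of general multiplets only for $N\le 3$, but of Adinkra multiplets for every $N$.

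## 1 Introduction

The supercharges and the Hamiltonian of $N$-extended supersymmetric quantum mechanics obey
$$\{Q_a,Q_b\}=2\delta_{ab}H,\qquad a,b=1,\dots,N .$$
An off-shell multiplet is a graded representation of these relations that is free of finite rank over the polynomials in $H$. Doran, Faux, Gates, Hübsch, Iga and Landweber identified multiplets with filtered Clifford supermodules [7]. The best understood ones are drawn as the Adinkras of Faux and Gates [12], but many others exist [8].

The pure spinor formalism produces multiplets from modules on the nilpotence variety; see [11], and [13] for recent work. In one dimension this variety is the cone defined by $q=\sum\lambda_a^2$ in $R=\mathbf k[\lambda_1,\dots,\lambda_N]$. Eager, Noja, Senghaas and Walcher [9] connected the two approaches. They attach to each Adinkra a linear complex of free $R$-modules and show that its Laplacian is multiplication by $q$. From this they deduce their Embedding Theorem: the complex lies in the essential image of restriction of scalars from $R/\langle q\rangle$ to $R$. We will say that such a complex *descends* to the quadric.

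This paper determines the whole essential image. An evident necessary condition is that $q$ act null-homotopically. For a smooth principal divisor in a smooth affine variety, Abramovich and Polishchuk showed that this condition is also sufficient [1, Theorem 2.4.2]. On the quadric cone it is not. The general criterion, which goes back to Shamash and Eisenbud [15, 10] (see also [4]), asks for a complete system of higher homotopies. The length of such a system grows with the length of the complex. We show that a number of homotopies depending only on $N$ is enough.

- An arbitrary complex descends if and only if it has higher homotopies up to order $N$.
- A linear complex descends if and only if it has them up to order $\lfloor N/2\rfloor$.
- Over $\mathbb R$ or $\mathbb C$, a linear complex descends if and only if its Laplacian equals $q$ for some choice of inner products.

The third statement says that the mechanism found in [9] for Adinkras accounts for every linear complex on the quadric.

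Section 2 fixes notation. Section 3 states the results and proves the first and the third. The second uses the geometry of the projective quadric and is proved in section 4. Section 5 constructs the examples that show optimality. Section 6 asks when a multiplet can be recovered from its complex. Two standard homological arguments are written out in the appendix.

## 2 Off-shell Representations and Higher Homotopies

Let $\mathbf k$ be a field of characteristic different from $2$, let $N\ge2$, and put
$$\mu=\lfloor N/2\rfloor,\qquad R=\mathbf k[\lambda_1,\dots,\lambda_N],\qquad q=\sum_a c_a\lambda_a^2\quad(c_a\in\mathbf k^\times),\qquad S=R/\langle q\rangle .$$
Every nondegenerate quadratic form can be written in this way. The physical case is $c_a=1$.

All modules are graded, and $M(n)_i=M_{n+i}$. The symbols $\operatorname{Hom}$, $\operatorname{End}$ and $\operatorname{Ext}$ denote sums of homogeneous components. Unadorned tensor products are over $\mathbf k$. We take the statistics of a field to be its degree modulo $2$.

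### 2.1 The supersymmetry algebra

Let $U$ be the algebra generated by $Q_1,\dots,Q_N$ in degree $1$ and a central element $H$ in degree $2$, subject to $\{Q_a,Q_b\}=2\delta_{ab}c_aH$. The ordered monomials $Q_I$, for $I\subset\{1,\dots,N\}$, form a basis of $U$ over $\mathbf k[H]$. The quotient $E=U/HU$ is an exterior algebra. We put $\hat U=U[H^{-1}]$ and record three facts.

**(F1)** The algebras $S$ and $U$ are Koszul and dual to each other, and so are $R$ and $E$ [3, 5, 14]. In particular $\operatorname{Ext}_S(\mathbf k,\mathbf k)\cong U$ and $\operatorname{Ext}_E(\mathbf k,\mathbf k)\cong R$.

**(F2)** We have $\hat U_p\subset HU$ for $p>N$. Indeed, $\hat U_p$ is spanned by the $Q_IH^j$ with $|I|+2j=p$.

**(F3)** Every graded $\hat U$-module is semisimple. Indeed, $Q_1$ is a unit of degree one. Graded $\hat U$-modules are therefore equivalent to modules over $\hat U_0$, which is the semisimple even Clifford algebra $C\ell_0(q)$.

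**Definition 2.1 (Multiplet).** A *multiplet* is a graded left $U$-module $\mathcal V$ that is free of finite rank over $\mathbf k[H]$. Its *reduction* is the $E$-module $\overline{\mathcal V}=\mathcal V/H\mathcal V$.

If a map of multiplets is injective modulo $H$, then it is split injective over $\mathbf k[H]$, so its cokernel is a multiplet.

Let $\tau:U\to\mathbf k[H]$ take the coefficient of $\omega=Q_1\cdots Q_N$. It has degree $-N$.

**Lemma 2.2 (Frobenius Property).** *For a multiplet $\mathcal V$, the map $f\mapsto\tau f$ is a bijection $\operatorname{Hom}_U(\mathcal V,U)\to\operatorname{Hom}_{\mathbf k[H]}(\mathcal V,\mathbf k[H])$. Moreover $\operatorname{Ext}^1_U(\mathcal V,U)=0$, and every map $\overline{\mathcal V}\to E$ lifts to a map $\mathcal V\to U$.*

*Proof.* The value $\tau(Q_IQ_J)$ is $\pm1$ if $J$ is the complement of $I$, and is $0$ otherwise. Hence $\tau$ identifies $U$ with the coinduced module $\operatorname{Hom}_{\mathbf k[H]}(U,\mathbf k[H])$, and likewise modulo $H$. All three claims follow by adjunction, since $\mathcal V$ is free over $\mathbf k[H]$. ∎

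### 2.2 Linear complexes and Adinkras

From now on, $(F,d)$ is a bounded complex of finitely generated graded free $R$-modules. Every object of $\mathsf D^b(\operatorname{gr}R)$ is represented by such a complex. Bidegrees are written as (cohomological, internal).

A finite-dimensional graded $E$-module $V$, on which $Q_a$ acts by $d_a:V_i\to V_{i+1}$, defines a complex
$$C(V)^i=V_i\otimes R(i),\qquad d=\sum_a\lambda_ad_a .$$
Complexes of this form are called *linear*. For a multiplet we write $C(\mathcal V)=C(\overline{\mathcal V})$.

Suppose that all $c_a=1$. The vertices of an Adinkra $A$ carry an action of $\mathbb F_2^N$, where $v+e_a$ is the other end of the edge of color $a$ at $v$. The heights satisfy $h(v+e_a)=h(v)\pm1$. The dashing gives signs $\epsilon_a(v)=\epsilon_a(v+e_a)$. The multiplet $\mathcal V(A)$ has the vertices as a $\mathbf k[H]$-basis, with
$$Q_av=\begin{cases}\epsilon_a(v)\,(v+e_a)&\text{if the edge goes up from }v,\\ \epsilon_a(v)\,H\,(v+e_a)&\text{if it goes down.}\end{cases}\tag{2.1}$$
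The differential in [9] runs downwards. The complex considered there is thus the transpose of $C(\mathcal V(A))$, which is our complex for the Adinkra turned upside down.

### 2.3 Higher homotopies

**Definition 2.3 (Descent).** The complex $F$ *descends* if it lies in the essential image of restriction of scalars $\mathsf D^b(\operatorname{gr}S)\to\mathsf D^b(\operatorname{gr}R)$.

*Remark.* This functor is described as fully faithful in [9]. It is not faithful, because $\operatorname{Ext}^2_S(\mathbf k,\mathbf k)=U_2$ is larger than $\operatorname{Ext}^2_R(\mathbf k,\mathbf k)=E_2$. This does not affect the statement that Adinkra complexes descend. We return to its consequences in section 6.

**Definition 2.4 (Homotopies of Order $m$).** A *system of homotopies of order $m$* on $F$ consists of $R$-linear endomorphisms $\sigma_0=d,\sigma_1,\dots,\sigma_m$, with $\sigma_j$ of bidegree $(1-2j,2j)$, such that
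$$\Big(\sum_j\sigma_jt^j\Big)^2\equiv qt\pmod{t^{m+1}}.$$
Here $t$ is a central variable.

A system of order $1$ is just a null-homotopy for $q$. The next lemma is the version for complexes of the construction in [15, 10]. It is proved in the appendix.

**Lemma 2.5.** *A complex that descends has homotopies of every order.*

For linear complexes, higher homotopies are approximate multiplets.

**Lemma 2.6.** *The complex $C(V)$ has homotopies of order $m$ if and only if $V\cong W/HW$ for a graded $U/H^{m+1}U$-module $W$ that is free over $\mathbf k[H]/\langle H^{m+1}\rangle$.*

*Proof.* For degree reasons, a map of bidegree $(1-2j,2j)$ has the form $\sigma_j=\sum_a\lambda_a\sigma_{j,a}$ with $\sigma_{j,a}:V_i\to V_{i+1-2j}$. Such maps correspond bijectively to $H$-linear operators $Q_a=\sum_jH^j\sigma_{j,a}$ of degree one on $W=V[H]/H^{m+1}V[H]$. The condition of Definition 2.4 becomes $(\sum_a\lambda_aQ_a)^2=qH$. The coefficients of this identity are the relations of $U$. ∎

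## 3 The Essential Image

Our main results are the following three theorems.

**Theorem 3.1 (Descent).** *A complex descends if and only if it has homotopies of order $N$.*

**Theorem 3.2 (Linear Descent).** *For a linear complex $F=C(V)$, the following are equivalent.*

1. *$F$ descends.*
2. *$F$ has homotopies of order $\lfloor N/2\rfloor$.*
3. *$V$ is the reduction of a multiplet.*

*If $\mathbf k$ is $\mathbb R$ or $\mathbb C$ and all $c_a=\pm1$, they are also equivalent to:*

4. *There are positive definite inner products on the spaces $V_i$ for which $d^\dagger=\sum_ac_a\lambda_ad_a^*$ satisfies $dd^\dagger+d^\dagger d=q$.*

**Theorem 3.3 (Optimality).**

1. *For every $\mathbf k$ and $q$, there is a linear complex that has homotopies of order $\lfloor N/2\rfloor-1$ and does not descend.*
2. *If $C\ell_0(q)$ is a division algebra, there is a complex that has homotopies of order $N-1$ and does not descend. For every $N$ there are a field $\mathbf k$ and a form $q$ with this property.*

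In particular, a null-homotopy for $q$ forces all linear complexes to descend exactly when $N\le3$. The Embedding Theorem of [9] is the implication $4\Rightarrow1$ for Adinkras, with the vertices as an orthonormal basis.

### 3.1 Every multiplet has a Laplacian

We pass to the filtered Clifford module of [7] and split its filtration orthogonally.

**Proposition 3.4 (Normal Form).** *Let $\mathbf k$ be $\mathbb R$ or $\mathbb C$, and let all $c_a=\pm1$. Every multiplet is isomorphic to $V[H]$, for a graded inner product space $V$, with*
$$Q_a=d_a+c_aH\,d_a^* .$$

*Proof.* Let $M=\mathcal V/(H-1)\mathcal V$. This is a finite-dimensional $\mathbb Z/2$-graded space. The $Q_a$ induce odd anticommuting operators $\gamma_a$ on it, with $\gamma_a^2=c_a$. Together with the parity operator they generate a finite group. Choose an invariant inner product. Then the even and odd parts of $M$ are orthogonal, and $\gamma_a^*=c_a\gamma_a$.

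Each $\mathcal V_p$ maps isomorphically onto a subspace $M_p\subset M$. We have $M_{p-2}\subset M_p$ and $\gamma_aM_p\subset M_{p+1}$. Put $V_p=M_p\cap M_{p-2}^\perp$. Then $M=\bigoplus_pV_p$ is an orthogonal decomposition, and lifting each $V_p$ to $\mathcal V_p$ identifies $\mathcal V$ with $V[H]$.

The components of $\gamma_a$ have degrees $1,-1,-3,\dots$, and the one of degree $1-2j$ is the coefficient of $H^j$ in $Q_a$. The components of $\gamma_a^*$ have degrees $-1,1,3,\dots$. Since $\gamma_a^*=c_a\gamma_a$, only the degrees $\pm1$ occur. If $d_a$ is the component of degree $1$, the other component is $c_ad_a^*$. ∎

### 3.2 Arbitrary complexes

Give $U_p$ the bidegree $(p,-p)$ and consider the right $U$-module $T=F\otimes U$. Let $T^e$ be the part of $T$ on which the two degrees add up to $e$. It is a finitely generated free $U$-module, graded by cohomological degree. Define
$$\kappa(x\otimes u)=(-1)^i\sum_a\lambda_ax\otimes Q_au\qquad(x\in F^i).$$
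Then $\kappa^2=qH$, and $\kappa$ anticommutes with every odd $R$-linear endomorphism of $F$. We use Koszul duality in the following form, which is proved in the appendix.

**Lemma 3.5.** *Suppose that $T$ has a right $U$-linear endomorphism $\delta'$ of bidegree $(1,0)$ with $\delta'^2=0$ and $\delta'\equiv d+\kappa\pmod H$. Then $F$ descends.*

The new ingredient is a way of rounding an approximate differential to an exact one.

**Lemma 3.6 (Rounding).** *Let $\delta^e:T^e\to T^{e+1}$, for $e\in\mathbb Z$, be homogeneous maps of finitely generated graded free $U$-modules. Suppose that all matrix entries of $\delta^{e+1}\delta^e$ lie in $U_{\ge2N+1}$. Then there are homogeneous maps $\delta'^e\equiv\delta^e\pmod H$, of the same degrees, with $\delta'^{e+1}\delta'^e=0$.*

*Proof.* Shift the gradings so that all maps have degree zero, and extend scalars to $\hat U$. For a matrix $f$ over $\hat U$, let $\nu(f)$ be the least degree of a nonzero entry, with $\nu(0)=\infty$. Then $\nu(fg)\ge\nu(f)+\nu(g)$.

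We claim that each degree zero map $f:A\to B$ of such free modules admits a degree zero map $s:B\to A$ for which $\pi=fs$ is idempotent and
$$\nu(s)\ge-N,\qquad\nu(\pi)\ge0,\qquad\nu(f-\pi f)\ge N+1.\tag{3.1}$$

This follows from a Smith normal form. By (F3), the summand of $A$ spanned by the basis vectors of degree $n$ is a finite sum of simple graded modules. Label each of them by $n$, and do the same for $B$. A component of $f$ between simple summands is zero or invertible. Call the label of its source minus the label of its target its *drop*. Then $\nu(f)$ is the least drop of a nonzero component.

Choose a nonzero component of least drop and use it to clear its row and its column. By minimality, these elementary operations and their inverses have $\nu\ge0$. Repeating this on the remaining summands gives $f=\beta f_0\alpha$. Here $\nu(\alpha^{\pm1})\ge0$ and $\nu(\beta^{\pm1})\ge0$, and $f_0$ is a direct sum of isomorphisms between simple summands and a zero map. Let $s_0$ invert the isomorphisms of drop at most $N$ and vanish on the other summands. Then $s=\alpha^{-1}s_0\beta^{-1}$ proves the claim.

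Apply the claim to $\delta^{e-1}$, obtaining $s_e$ and an idempotent $\pi_e$ of $T^e\otimes_U\hat U$. We have
$$\nu(\delta^e\pi_e)=\nu(\delta^e\delta^{e-1}s_e)\ge N+1.$$
Set
$$\delta'^e=\pi_{e+1}\,\delta^e\,(1-\pi_e).$$
Consecutive maps compose to zero because $(1-\pi_{e+1})\pi_{e+1}=0$. The difference
$$\delta^e-\delta'^e=(1-\pi_{e+1})\delta^e+\pi_{e+1}\delta^e\pi_e$$
has $\nu\ge N+1$ by (3.1). By (F2) its entries lie in $HU$. So $\delta'^e$ is defined over $U$ and agrees with $\delta^e$ modulo $H$. ∎

*Proof of Theorem 3.1.* Necessity is Lemma 2.5. Conversely, given homotopies of order $N$, put
$$\delta=\kappa+\sum_{j=0}^N(-H)^j\sigma_j .$$
This has bidegree $(1,0)$, so it maps $T^e$ to $T^{e+1}$. We have $\delta^2\equiv qH-qH=0$ modulo $H^{N+1}$, so the entries of $\delta^2$ lie in $U_{\ge2N+2}$. Lemma 3.6 now supplies the operator required in Lemma 3.5. ∎

## 4 Geometry of the Projective Quadric and Linear Complexes

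The quadric $Y=\operatorname{Proj}S$ is smooth of dimension $N-2$. In this section we place the obstructions to lifting a linear complex in Ext groups on $Y$. Beyond order $\mu$ these groups vanish, because $2\mu\ge N-1$.

### 4.1 A vanishing lemma

Let $X=\bigoplus_eX^e$ be a finitely generated graded $S$-module. Let $\mathcal B$ be the quotient of $\operatorname{End}_{\mathbf k}(X)$ by the ideal of maps that vanish on $X^e$ for all large $e$. In the ordinary tensor product algebra $\mathcal B\otimes U$, the element $\delta_1=\sum_a\lambda_a\otimes Q_a$ squares to zero. For an element $g$ that raises $e$ by $l$, put
$$[\delta_1,g]=\delta_1g-(-1)^lg\delta_1 .$$
We say that the elements of $\mathcal B\otimes U_p$ have *weight* $p$.

**Lemma 4.1 (Vanishing).** *The complex $(\mathcal B\otimes U,[\delta_1,-])$ is exact in all weights $p\ge N-1$.*

*Proof.* Since $S$ is Koszul, the bimodule Koszul complex [14] gives every graded $S$-module $A$ a functorial free resolution with terms $S\otimes U_p^*\otimes A$. Thus $\operatorname{Ext}_S(A,X)$ is the cohomology of $\operatorname{Hom}_{\mathbf k}(A,X)\otimes U$ with differential
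$$b\otimes u\longmapsto\sum_a\big(\lambda_ab\otimes Q_au-(-1)^p\,b\lambda_a\otimes uQ_a\big)\qquad(u\in U_p).\tag{4.1}$$

We have $\mathcal B=\varinjlim_n\operatorname{Hom}_{\mathbf k}(X^{\ge n},X)$. The complex of the lemma splits according to the value of $l-p$. Where $l-p$ is even, its differential is (4.1). Where $l-p$ is odd, it becomes (4.1) after precomposing $b$ with the operator $(-1)^e$. Its cohomology in weight $p$ is therefore isomorphic to
$$\varinjlim_n\operatorname{Ext}^p_S(X^{\ge n},X)\cong\bigoplus_{i\in\mathbb Z}\operatorname{Ext}^p_Y\big(\widetilde X,\widetilde X(i)\big).$$
This isomorphism is Serre's comparison of graded modules and sheaves [2, Proposition 7.2]. The right-hand side vanishes for $p>\dim Y=N-2$ by Serre duality. ∎

### 4.2 Lifting the tail of a resolution

Let $V$ be a finite-dimensional graded $E$-module, with minimal free resolution $\overline P_\bullet$ and syzygies $\Omega^eV$. Let $P_e$ be the free $U$-module on the generators of $\overline P_e$. The dual of the space of these generators is $X^e=\operatorname{Ext}^e_E(V,\mathbf k)$. The dual of a generator of $P_e$ of degree $n$ is said to lie in *row* $n-e$.

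By induction on $\dim V$, the space $X=\bigoplus_eX^e$ is finitely generated over $R=\operatorname{Ext}_E(\mathbf k,\mathbf k)$. The action of $R$ preserves rows, so there are finitely many rows.

Consider a family of degree zero maps $P_{e+l}\to P_e$, given on generators by $y\mapsto\sum_xu_{yx}x$. We encode it as
$$\sum_{x,y}\mathsf e_{yx}\otimes u_{yx}\in\operatorname{End}_{\mathbf k}(X)\otimes U,$$
where $\mathsf e_{yx}$ sends $x^*$ to $y^*$. Composition then corresponds to multiplication in the reverse order. Homogeneity of the maps is the following condition:
$$\text{the component of weight }p\text{ raises }e\text{ by }l\text{ and the row by }p-l.\tag{4.2}$$
In particular, the weights that can occur for a fixed $l$ are bounded.

Let $\delta$ be any lift to $U$ of the differential of $\overline P_\bullet$. By minimality it has no component of weight zero. The linear part of a minimal resolution gives the Yoneda action. So the component of weight one is $\delta_1=\sum_a\lambda_a\otimes Q_a$, with a suitable sign convention for this action.

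**Proposition 4.2 (Lifting).** *If $C(V)$ has homotopies of order $\mu$, then $V$ is the reduction of a multiplet.*

*Proof.* Let $W$ be the module given by Lemma 2.6. Its minimal free resolution over $U/H^{\mu+1}U$ splits over $\mathbf k[H]/\langle H^{\mu+1}\rangle$, and hence reduces to $\overline P_\bullet$. Lifting its matrices to $U$ gives $\delta$ with
$$\delta^2\equiv0\pmod{H^{\mu+1}}.$$
Thus $\delta^2$ has no components of weight below $2\mu+2$. In weight two this says that $\delta_1^2=q\otimes H$ vanishes. So $X$ is an $S$-module, and we may work in $\mathcal B\otimes U$.

*Step 1: correcting the differential.* Suppose that $\delta^2\ne0$ in $\mathcal B\otimes U$, and let $\Theta$ be its component of lowest weight $r\ge2\mu+2$. Since $\delta$ is a differential modulo $H$, we can write $\Theta=Hu$. The identity $\delta\,\delta^2=\delta^2\delta$ in weight $r+1$ gives $H[\delta_1,u]=0$, and so $[\delta_1,u]=0$.

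The weight of $u$ is $r-2\ge2\mu\ge N-1$. By Lemma 4.1 we have $u=[\delta_1,g]$ for some $g$ of weight $r-3$ that raises $e$ by one. Since $\delta_1$ preserves rows, we may take $g$ to raise the row by $r-2$, as $u$ does. Then $Hg$ has weight $r-1$ and satisfies (4.2) with $l=1$.

Replace $\delta$ by $\delta-Hg$. This changes neither $\delta_1$ nor the reduction modulo $H$. The new square
$$\delta^2-H(\delta g+g\delta)+H^2g^2$$
has only components of weight greater than $r$. The weights are bounded, so after finitely many steps $\delta^2=0$ in $\mathcal B\otimes U$.

For some $e_0$, we have therefore lifted the tail of $\overline P_\bullet$ to a complex
$$\cdots\to P_{e_0+2}\to P_{e_0+1}\to P_{e_0}.$$
Let $\mathcal Z$ be the cokernel of the last map. Its reduction is $\Omega^{e_0}V$. The reduced complex is exact at $\overline P_{e_0+1}$, so the long exact sequence for multiplication by $H$ shows that $H$ is injective on $\mathcal Z$. Hence $\mathcal Z$ is a multiplet.

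*Step 2: returning to $V$.* Suppose that $e\ge1$ and that $\Omega^eV$ is the reduction of a multiplet $\mathcal Z$. By Lemma 2.2, the inclusion $\Omega^eV\subset\overline P_{e-1}$ lifts to a map $\mathcal Z\to P_{e-1}$. Its cokernel is a multiplet with reduction $\Omega^{e-1}V$. Descending induction on $e$ gives a multiplet with reduction $V$. ∎

*Proof of Theorem 3.2.* The implication $1\Rightarrow2$ is Lemma 2.5, and $2\Rightarrow3$ is Proposition 4.2. Under condition 3, Lemma 2.6 gives homotopies of every order, so $F$ descends by Theorem 3.1.

For $3\Rightarrow4$, apply Proposition 3.4 and take the coefficient of $H$ in $(\sum_a\lambda_aQ_a)^2=qH$. For $4\Rightarrow2$, note that $(d^\dagger)^2=0$ because the $d_a^*$ anticommute. So we may take $\sigma_1=d^\dagger$ and $\sigma_j=0$ for $j\ge2$. ∎

## 5 Constructions and Examples

We now prove Theorem 3.3. The linear examples are built from a valise, and the nonlinear ones from three Koszul complexes.

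### 5.1 Extension classes of a valise

Let $\mathcal S=\hat U_{\ge0}$. It is a multiplet with a $\mathbf k[H]$-basis in degrees $0$ and $1$. When all $c_a=1$, it is the multiplet of the valise Adinkra on the $N$-cube.

Multiplication by $H^N$ identifies $\mathcal S$ with $U_{\ge2N}(2N)$. Truncations of a Koszul algebra have linear resolutions, by induction on $n$ using the sequences $0\to U_{\ge n+1}\to U_{\ge n}\to U_n\to0$. So the minimal free resolution $P_\bullet$ of $\mathcal S$ over $U$ is linear. In particular, the multiplet $\Omega^e\mathcal S$ has its generators in degree $e$ and its relations in degree $e+1$.

Let $\eta_e\in\operatorname{Ext}^e_U(\mathcal S,\Omega^e\mathcal S)$ be the class defined by the resolution.

**Lemma 5.1.** *For $e=1,2$, some power of $H$ kills $\eta_e$, but $H^{\mu-1}\eta_e\ne0$.*

*Proof.* Ext commutes with inverting $H$, so the first claim follows from (F3).

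Suppose that $H^j\eta_1=0$. Then $H^j\cdot\mathrm{id}_{\mathcal S}$ lifts along $P_0\to\mathcal S$. Since $P_0$ is a sum of copies of $U$, there is a nonzero map $\mathcal S\to U$ of degree $2j$. By Lemma 2.2 there is a nonzero $\mathbf k[H]$-linear map $\mathcal S\to\mathbf k[H]$ of degree $2j-N$. As $\mathcal S$ has a basis in degrees $0$ and $1$, this forces $2j-N+1\ge0$, that is, $j\ge\mu$.

The connecting map $\operatorname{Ext}^1_U(\mathcal S,\Omega\mathcal S)\to\operatorname{Ext}^2_U(\mathcal S,\Omega^2\mathcal S)$ sends $\eta_1$ to $\pm\eta_2$. It is injective because $\operatorname{Ext}^1_U(\mathcal S,P_1)=0$. This proves the claim for $\eta_2$. ∎

*Proof of Theorem 3.3, part 1.* Let $j$ be minimal with $H^j\eta_2=0$, so that $j\ge\mu$. Put $\mathcal Z=(\Omega^2\mathcal S)(2j)$. For $n\ge1$, let $\beta_n$ be the connecting map for $\operatorname{Ext}_U(\mathcal S,-)$ and the sequence
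$$0\to\mathcal Z(-2n)\xrightarrow{H^n}\mathcal Z\to\mathcal Z/H^n\mathcal Z\to0 .$$
Since $H^j\eta_2=0$, we have $\eta_2=\beta_j(\xi)$ for a degree zero class
$$\xi\in\operatorname{Ext}^1_U(\mathcal S,\mathcal Z/H^j\mathcal Z)=\operatorname{Ext}^1_{U/H^jU}(\mathcal S/H^j\mathcal S,\mathcal Z/H^j\mathcal Z).$$

Let $W$ be the extension of $U/H^jU$-modules defined by $\xi$. It is free over $\mathbf k[H]/\langle H^j\rangle$. Put $V=W/HW$. By Lemma 2.6, the complex $C(V)$ has homotopies of order $j-1\ge\mu-1$. The module $V$ is an extension
$$0\to\overline{\mathcal Z}\to V\to\overline{\mathcal S}\to0\tag{5.1}$$
whose class $\bar\xi$ satisfies $\beta_1(\bar\xi)=H^{j-1}\eta_2\ne0$. Hence (5.1) is not the reduction of an extension of $\mathcal S$ by $\mathcal Z$.

Suppose that $V$ is the reduction of a multiplet $\mathcal X$. The lowest degree of $\mathcal X$ is $n=2-2j\le0$, so $\mathcal X\to V$ is bijective in degrees $n$ and $n+1$. These are the degrees of the generators and relations of $\mathcal Z$. Therefore $\overline{\mathcal Z}\to V$ lifts to a map $\mathcal Z\to\mathcal X$. This map is injective, and its cokernel $\mathcal Y$ is a multiplet with reduction $\overline{\mathcal S}$.

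The same argument in degrees $0$ and $1$ lifts the identity of $\overline{\mathcal S}$ to a map $\mathcal S\to\mathcal Y$, which is then an isomorphism. So (5.1) is the reduction of an extension after all, a contradiction. By Theorem 3.2, the complex $C(V)$ does not descend. ∎

### 5.2 A chain of three Koszul complexes

*Proof of Theorem 3.3, part 2.* Let $P=x_0U\oplus x_1U\oplus x_2U$, where $x_e$ has bidegree $(e(1-N),eN)$ and $U_p$ has bidegree $(p,-p)$. Define a right $U$-linear map of bidegree $(1,0)$ by
$$\delta x_0=x_1\omega,\qquad\delta x_1=x_2\omega,\qquad\delta x_2=0 .$$
Since $\omega^2$ is a scalar multiple of $H^N$, we have $\delta^2\equiv0\pmod{H^N}$.

On $P\otimes R$ put $\rho(y\otimes r)=(-1)^{|y|}\sum_ayQ_a\otimes\lambda_ar$, where $|y|$ is the cohomological degree. Then $\rho^2=-qH$ and $\delta\rho+\rho\delta=0$. Expand $\delta+\rho$ in powers of $t=-H$, using the basis $x_eQ_I$. This gives homotopies of order $N-1$ on the complex $F=(P/HP)\otimes R$.

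The complex $F$ is filtered by three Koszul complexes $x_eE\otimes R$. Each has cohomology $\mathbf k$, placed in degree $N$, $1$ and $2-N$ respectively. This filtration therefore represents the filtration by canonical truncations. The two connecting morphisms between consecutive pieces are given by multiplication by $\omega$. They are not null-homotopic, because they are nonzero modulo $\langle\lambda_1,\dots,\lambda_N\rangle$, where the Koszul differentials vanish.

Suppose that $F$ is the restriction of a complex $M$ of $S$-modules. The canonical truncations of $M$ give two classes in $\operatorname{Ext}^N_S(\mathbf k,\mathbf k)=U_N$. They are nonzero, since they restrict to the connecting morphisms of $F$. Their product is zero, since consecutive connecting morphisms of a filtered complex compose to zero. But if $\hat U_0=C\ell_0(q)$ is a division algebra, every nonzero homogeneous element of $\hat U$ is a unit. This is a contradiction.

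Finally, take $\mathbf k=\mathbb C(c_1,\dots,c_N)$ with the $c_a$ indeterminates. The Clifford algebra of $q$ is then a central localization of the skew polynomial ring with relations $\gamma_a\gamma_b=-\gamma_b\gamma_a$ for $a\ne b$. That ring is a domain. So $C\ell_0(q)$ is a finite-dimensional domain over $\mathbf k$, and hence a division algebra. ∎

*Remark.* Part 2 also applies to the standard real form for $N=2,3$, where $C\ell_0(q)$ is $\mathbb C$ or $\mathbb H$. For a fixed form whose even Clifford algebra is not a division algebra, the least order that suffices for all *nonlinear* complexes lies between $\lfloor N/2\rfloor$ and $N$. We do not determine its exact value.

## 6 Recovering a Multiplet from its Complex

Since restriction of scalars is not fully faithful, it is not automatic that $C(\mathcal V)$ determines $\mathcal V$. We settle this first for general multiplets and then for Adinkras. Linear complexes are minimal, so $C(V)$ and $C(V')$ are isomorphic in the derived category exactly when $V\cong V'$.

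### 6.1 General multiplets

Maranda's theorem [6, §30A] says that a lattice over an order in a separable algebra is determined by its reduction modulo a sufficiently high power of the uniformizer. For multiplets, Lemma 4.1 gives the exact power.

**Theorem 6.1 (Determinacy).** *Multiplets that are isomorphic modulo $H^\mu$ are isomorphic. If $N\ge4$, there are non-isomorphic multiplets that are isomorphic modulo $H^{\mu-1}$. In particular, $C(\mathcal V)$ is a complete invariant of multiplets if and only if $N\le3$.*

*Proof.* Let $\mathcal V$ and $\mathcal V'$ be isomorphic modulo $H^\mu$. Their minimal free resolutions reduce to isomorphic minimal resolutions over $U/H^\mu U$. We may therefore assume that they have the same terms $P_e$, with differentials $\delta\equiv\delta'\pmod{H^\mu}$.

Work in $\mathcal B\otimes U$ as in section 4.2. Suppose that $\delta'\neq\delta$, and let $u$ be the component of $\delta'-\delta$ of lowest weight $r\ge2\mu$. The equations $\delta^2=\delta'^2=0$ give $[\delta_1,u]=0$. By Lemma 4.1 we have $u=[\delta_1,g]$, where $g$ has weight $r-1\ge1$ and satisfies (4.2) with $l=0$. Since $g$ raises the row, it is nilpotent. The conjugate $(1+g)\delta'(1+g)^{-1}$ agrees with $\delta$ up to weight $r$. After finitely many steps the two differentials agree in $\mathcal B\otimes U$. Hence $\Omega^e\mathcal V\cong\Omega^e\mathcal V'$ for large $e$.

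Given such an isomorphism with $e\ge1$, form the pushout of the two inclusions into $P_{e-1}$. By Lemma 2.2 it is isomorphic both to $P_{e-1}\oplus\Omega^{e-1}\mathcal V$ and to $P_{e-1}\oplus\Omega^{e-1}\mathcal V'$. The degree zero endomorphism algebras are finite-dimensional, so the Krull–Schmidt theorem allows us to cancel $P_{e-1}$. By descending induction, $\mathcal V\cong\mathcal V'$.

For the second claim, let $\mathcal X$ be the extension of $\mathcal S$ by $\mathcal Z=(\Omega\mathcal S)(2\mu-2)$ with class $H^{\mu-1}\eta_1$. It splits modulo $H^{\mu-1}$, but it does not split, by Lemma 5.1. The space of degree zero maps $\mathcal S\to\mathcal X$ thus has smaller dimension than that of degree zero maps $\mathcal S\to\mathcal Z\oplus\mathcal S$. So $\mathcal X\not\cong\mathcal Z\oplus\mathcal S$. ∎

### 6.2 Adinkra multiplets

It is stated in [9] that the complex is a complete invariant of Adinkra multiplets. This is true for every $N$, and we give a proof that does not use full faithfulness.

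**Theorem 6.2 (Rigidity of Adinkras).** *Let $A$ and $A'$ be Adinkras. If $C(\mathcal V(A))\cong C(\mathcal V(A'))$, then $\mathcal V(A)\cong\mathcal V(A')$.*

*Proof.* Let $f$ be an isomorphism of the reductions. Write $f(v)=\sum_wf(v,w)\,w$, where $w$ runs over the vertices of $A'$ of height $h(v)$. Comparing coefficients in $fd_a=d_af$ gives two rules for such pairs $(v,w)$.

(i) If the edges of color $a$ at $v$ and $w$ go in the same direction, then $f(v+e_a,w+e_a)=\epsilon_a(v)\epsilon_a(w)f(v,w)$.

(ii) If the edge goes down from $v$ and up from $w$, then $f(v,w)=0$.

Call the function $h_v(x)=h(v+x)$ on $\mathbb F_2^N$ the *profile* of $v$. List $\mathbb F_2^N$ in order of non-decreasing Hamming weight, and order the profiles lexicographically. We claim that $f(v,w)\ne0$ implies $h_v\ge h_w$.

Suppose that the profiles first differ at $x$. Write $x=y+e_a$ with $y$ of smaller Hamming weight. The profiles agree along a shortest path from $0$ to $y$, so rule (i) gives $f(v+y,w+y)\ne0$. The edges of color $a$ at $v+y$ and $w+y$ go in opposite directions. By rule (ii), the first goes up and the second goes down. Hence $h_v(x)>h_w(x)$, as claimed.

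The same holds for $f^{-1}$, so both maps are block triangular with respect to profiles. Let $f^\sharp$ keep only the entries of $f$ with $h_v=h_w$. Then $f^\sharp$ is invertible. Equality of profiles is preserved under $(v,w)\mapsto(v+e_a,w+e_a)$, and it forces the edges of each color at $v$ and $w$ to go in the same direction. By rule (i) and (2.1), the $\mathbf k[H]$-linear extension of $f^\sharp$ commutes with every $Q_a$. ∎

## Appendix: Homotopies and Koszul Duality

### A.1 Proof of Lemma 2.5

Let $\phi_0:F\to M$ be an $R$-linear quasi-isomorphism to a complex of $S$-modules. It induces a quasi-isomorphism $\operatorname{Hom}_R(F,F)\to\operatorname{Hom}_R(F,M)$.

Suppose that, for some $n\ge1$, we have $D=\sum_{j<n}\sigma_jt^j$ and $\phi=\sum_{j<n}\phi_jt^j$, with $\phi_j$ of bidegree $(-2j,2j)$, such that
$$D^2-qt\equiv o\,t^n,\qquad\phi D-d_M\phi\equiv o't^n\pmod{t^{n+1}}$$
for some maps $o$ and $o'$. This holds for $n=1$.

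Since $D$ commutes with $D^2-qt$, the map $o$ is a cycle. Put $\Psi=\phi D-d_M\phi$. As $qM=0$, we have $\Psi D+d_M\Psi=\phi\,(D^2-qt)$, and so
$$o'd+d_Mo'=\phi_0o .$$
Thus $\phi_0o$ is a boundary, and hence so is $o$. Choose $\sigma$ with $d\sigma+\sigma d=-o$. Then $o'+\phi_0\sigma$ is a cycle. It therefore equals $\phi_0z+d_M\phi_n-\phi_nd$ for a cycle $z$ and a map $\phi_n$. Adding $\phi_nt^n$ to $\phi$ and $(\sigma-z)t^n$ to $D$ removes both error terms. This completes the induction. ∎

### A.2 Proof of Lemma 3.5

Let $U^*=\bigoplus_pU_p^*$ be the graded dual bimodule, with $U_p^*$ in bidegree $(-p,p)$. It contains the sub-bimodule $E^*$, on which $H$ acts by zero. Put
$$M=(T\otimes_UU^*)\otimes S=F\otimes U^*\otimes S,\qquad M_0=(T\otimes_UE^*)\otimes R=F\otimes E^*\otimes R.$$
The rings $S$ and $R$ act through the last factor. On both spaces define
$$\rho(y\otimes r)=(-1)^{|y|}\sum_ayQ_a\otimes\lambda_ar.$$
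This anticommutes with $\delta'$. Its square is $-H\otimes q$, which vanishes on both spaces. So $\delta'+\rho$ makes $M$ a complex of $S$-modules and $M_0$ a complex of $R$-modules. Both are finite-dimensional in each internal degree.

The natural map $M_0\to M$ is an $R$-linear chain map. Filter both sides by the internal degree of the factor $F$. The components of $\delta'$ with entries in $U_p$ raise this degree by $p$, and the component with $p=0$ is $d$. The associated graded map is therefore $\mathrm{id}_F$ tensored with the map $E^*\otimes R\to U^*\otimes S$ of Koszul complexes. By (F1), both of these resolve $\mathbf k$. So $M_0\to M$ is a quasi-isomorphism.

For $\xi\in E_p^*$ we have $\xi Q_a=(-1)^{p-1}Q_a\xi$. The differential of $M_0$ thus sends $x\otimes\xi\otimes r$, with $x\in F^i$, to
$$dx\otimes\xi\otimes r+(-1)^i\sum_a\big(\lambda_ax\otimes Q_a\xi\otimes r-x\otimes Q_a\xi\otimes\lambda_ar\big).$$
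Hence $M_0$ is the tensor product over $R$ of $F$ with the Koszul resolution of $R$ over $R\otimes R$, and it is quasi-isomorphic to $F$. It follows that $M$ has bounded, finitely generated cohomology. So $M$ defines an object of $\mathsf D^b(\operatorname{gr}S)$ that restricts to $F$. ∎

## References

[1] D. Abramovich and A. Polishchuk, *Sheaves of t-structures and valuative criteria for stable complexes*, J. reine angew. Math. 590 (2006), arXiv:math/0309435.

[2] M. Artin and J. J. Zhang, *Noncommutative projective schemes*, Adv. Math. 109 (1994).

[3] I. N. Bernstein, I. M. Gel'fand and S. I. Gel'fand, *Algebraic bundles over $\mathbb P^n$ and problems of linear algebra*, Funct. Anal. Appl. 12 (1978).

[4] B. Briggs, J. C. Cameron, J. C. Letz and J. Pollitz, *Koszul homomorphisms and universal resolutions in local algebra*, arXiv:2310.08400.

[5] R.-O. Buchweitz, D. Eisenbud and J. Herzog, *Cohen–Macaulay modules on quadrics*, in Lecture Notes in Math. 1273, Springer, 1987.

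[6] C. W. Curtis and I. Reiner, *Methods of Representation Theory*, Vol. I, Wiley, 1981.

[7] C. F. Doran, M. G. Faux, S. J. Gates, Jr., T. Hübsch, K. M. Iga and G. D. Landweber, *Off-shell supersymmetry and filtered Clifford supermodules*, arXiv:math-ph/0603012.

[8] C. F. Doran, T. Hübsch, K. M. Iga and G. D. Landweber, *On general off-shell representations of worldline (1D) supersymmetry*, arXiv:1310.3258.

[9] R. Eager, S. Noja, R. Senghaas and J. Walcher, *Adinkras and pure spinors*, arXiv:2404.07167.

[10] D. Eisenbud, *Homological algebra on a complete intersection, with an application to group representations*, Trans. Amer. Math. Soc. 260 (1980).

[11] C. Elliott, F. Hahner and I. Saberi, *The derived pure spinor formalism as an equivalence of categories*, SIGMA 19 (2023), 022, arXiv:2205.14133.

[12] M. Faux and S. J. Gates, Jr., *Adinkras: a graphical technology for supersymmetric representation theory*, Phys. Rev. D 71 (2005), 065002.

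[13] O. Hulík and R. Senghaas, *From pure spinor modules to superspace superfields*, arXiv:2611.18556.

[14] A. Polishchuk and L. Positselski, *Quadratic Algebras*, University Lecture Series 37, Amer. Math. Soc., 2005.

[15] J. Shamash, *The Poincaré series of a local ring*, J. Algebra 12 (1969).
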